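\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf Irregular vertex operators of fractional rank\\[2mm] at arbitrary central charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct free field irregular vertex operators of fractional rank for the Virasoro algebra and for the $W$-algebra of every simple Lie algebra, at arbitrary central charge. Fractional rank requires twisted bosons, which are incompatible with a background charge. We remove this obstruction by a change of the free field that makes all $W$-currents Weyl invariant. The resulting Fock modules are irreducible, and for non-degenerate eigenvalues every irregular state generates one of them. For integer rank we also find the necessary and sufficient condition for an arbitrary coherent state module to be irreducible.
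\end{abstract}

\section{Introduction}

Irregular states enter the AGT correspondence \cite{AGT} as the two-dimensional description of asymptotically free and Argyres-Douglas theories \cite{G,BMT,GT,KMST}. Let $\W$ be the $W$-algebra of a simple Lie algebra $\mathfrak g$ of rank $\ell$, with currents $W_i(z)=\sum_nW_{i,n}z^{-n-d_i}$ of spin $d_i$. The Virasoro algebra is the case $\mathfrak g=sl_2$. An irregular state of rank $q>0$ satisfies
\begin{equation}\label{con}
W_{i,n}|I\rangle=\Lambda_{i,n}|I\rangle\quad\big(n\ge(d_i-1)q\big),\qquad
\Lambda_{i,n}=0\quad(n>d_iq).
\end{equation}

For integer $q$, Polyakov and Rim \cite{PR} solved these constraints by the irregular vertex operators $:\!\exp\sum_{k\le q}\alpha_k\partial^k\phi\!:$ (see also \cite{NS,GT}). They treated the Virasoro and $W_3$ cases and described the pattern for $W_N$. The modules generated by irregular states are known for the Virasoro algebra \cite{LGZ,FJK}. For $W_3$ and integer rank, Adamovi\'c and Yu \cite{AY} recently proved that the Fock module is irreducible and universal when the leading eigenvalues are non-degenerate. They analyzed degenerate cases using a Virasoro algebra and one boson.

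Many theories need fractional $q$ \cite{Xie}. For instance, pure $SU(N)$ gauge theory has $q=1/N$. Virasoro states of half-integer rank were studied in \cite{PP,HNNT,IILZ}, and Nagoya \cite{N} proved that they exist as formal series in induced modules. Free fields for such ranks must have a monodromy in the Weyl group. The usual currents are not Weyl invariant in the presence of a background charge, so the twisted realizations of \cite{BM,BBCCN,BGM,Z} are confined to zero background charge, that is, to central charge $\ell$.

In this paper we remove this restriction and determine the structure of the resulting modules. Let $\Delta$ be the root system, $G$ the Weyl group and $J$ the free current, with values in the Cartan subalgebra. The coupling $b\ne0$ is arbitrary. We put
\begin{equation}
Q_\alpha=\tfrac12\big(b\,\alpha-b^{-1}\alpha^\vee\big),\qquad \bQ=\sum_{\alpha>0}Q_\alpha ,
\end{equation}
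so that the central charge is $\ell-12(\bQ,\bQ)$. A coherent state is specified by a background
\begin{equation}\label{bg}
c(z)=\sum_{0\le n\le q}c_nz^{-n-1},\quad n\in\tfrac1m\mathbb Z,\qquad c(e^{2\pi i}z)=w\,c(z),
\end{equation}
with $c_q\neq0$, $w\in G$ and $w^m=1$. Call a root $\alpha$ \emph{irregular} if $(\alpha,c_n)\ne0$ for some $n>0$, and let $q_\alpha$ be the largest such $n$. Otherwise call it \emph{tame} and put $q_\alpha=0$. A vector is \emph{regular} if no root is orthogonal to it. We prove the following.

\begin{itemize}
\item[(A)] There is a change of the free field, given by a series in the $1/(\alpha,J)$, which preserves all operator products and makes every current of $\W$ Weyl invariant.
\item[(B)] If all roots are irregular, these currents act on the $w$-twisted Fock space, giving a module $F_c$ whose coherent state solves \eqref{con}. If $c_q$ is regular, every nonzero solution with the same eigenvalues, in any module, generates a copy of $F_c$. All eigenvalues with non-degenerate leading terms arise in this way.
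\item[(C)] The modules $F_c$ are irreducible, whether or not $c_q$ is regular. Moreover $F_c\simeq F_{c'}$ if and only if $c'\in Gc$.
\item[(D)] Let $c$ be any background with integer $n$, and use the usual currents as in \cite{PR}. The Fock module is reducible if and only if
\begin{equation}\label{crit}
(\alpha,\mu)=\tfrac12(\alpha,\alpha)\,jb-k/b,\qquad \mu=c_0-\sum_{\beta>0}(q_\beta+1)Q_\beta ,
\end{equation}
for some tame root $\alpha$ and positive integers $j,k$.
\end{itemize}

To our knowledge, (A) and the twisted realization in (B) are new even for the Virasoro algebra. At integer rank, (B) and (D) extend the results of \cite{AY} on Fock modules from $W_3$ to every $\mathfrak g$.

Several ingredients have earlier sources. For one boson, our change of field is a square root of the Liouville reflection operator \cite{ZZ,MO}, stripped of its sign flip. The first terms of a local expansion of that operator appear in \cite{Pro,LV}, and its use for gluing the sheets of a spectral cover is discussed in \cite{SN}. The first correction to our stress tensor has the form known from effective string theory \cite{PS}. Vertex algebras with inverted fields were used in \cite{AKM}. Our level estimates generalize those of \cite{AY}, and the main step of section 4 is modelled on Hensel's lemma and the formal splitting of irregular connections.

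Section 2 treats the Virasoro algebra, where the invariant stress tensor can be written explicitly. Section 3 extends the construction to Toda fields and establishes (A) and (B). Section 4 proves (C), which is used once in (B), and then (D). Section 5 is the conclusion.

\section{Half-integer rank with Virasoro symmetry}

The tools of this section will be needed again, so we set them up for $\ell$ currents with $J_a(z)J_{a'}(y)\sim\delta_{aa'}(z-y)^{-2}$. Let $H$ be the polynomial ring in the $J_a^{(k)}=\partial^kJ_a$, viewed as the space of normally ordered fields. We give $J_a^{(k)}$ \emph{degree} $1$ and \emph{weight} $k+1$. The operator product coefficients $f_{(n)}g$ follow from Wick's theorem:
\begin{equation}\label{wick}
\sum_n\frac{f_{(n)}g}{x^{n+1}}=\mathrm{mult}\circ(e^{x\partial}\otimes1)\exp\Big(\sum_{a,j,k}\frac{(-1)^j(j+k+1)!}{x^{j+k+2}}
\frac{\partial}{\partial J_a^{(j)}}\otimes\frac{\partial}{\partial J_a^{(k)}}\Big)(f\otimes g).
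\end{equation}
In particular
\begin{equation}\label{gen}
J_a^{(k)}f=k!\,(J_a)_{(-k-1)}f,\qquad \partial f=f_{(-2)}1 .
\end{equation}
A \emph{homomorphism} is a linear map that preserves $1$ and all the products $f_{(n)}g$.

For one boson the stress tensor is
\begin{equation}
T_Q=\tfrac12J^2+Q\,\partial J,\qquad c_{\rm Vir}=1-12Q^2 .
\end{equation}
On a twisted boson we need a stress tensor that is even under $\sigma:J\to-J$. The only even polynomials of weight two are the multiples of $J^2$, so denominators are unavoidable when $Q\ne0$.

Let $K$ be the ring generated by $1/(\alpha,J)$ and $\partial^k(\alpha,J)/(\alpha,J)$, for $\alpha\in\Delta$ and $k\ge1$. It contains no elements of positive degree, and it is stable under $\partial$ and the partial derivatives. Let $H_{\le r}$ be the polynomials of degree at most $r$. Our ansatz space $A$ is spanned by the series $\sum_{d\le r}f_d$ of definite weight in which $f_d\in H_{\le r}K$ has degree $d$. Here $r$ is arbitrary, and the series with $r=0$ span a subspace $\hat K$. Each contraction lowers the degree by two, so \eqref{wick} defines products on $A$.

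Consider the operators $\sum_IK_I\partial_I$ of definite weight, where $K_I\in\hat K$ and $\partial_I$ runs over all products of partial derivatives. They act on $A$ and span an algebra $\D$. All sums converge because partial derivatives lower the degree. By \eqref{wick}, $f_{(n)}\in\D$ for $f\in\hat K$.

Let $\U\subset\D$ be the set of homomorphisms of weight zero. By \eqref{gen}, an element $U\in\U$ is determined by $U(J)$. Since $U-1$ lowers the degree, the powers
\begin{equation}
U^x=\sum_k\binom xk(U-1)^k,\qquad x\in\mathbb C,
\end{equation}
are defined. They belong to $\U$, because in each degree the homomorphism property is polynomial in $x$ and holds for $x=1,2,\dots$. In particular $\U$ is a group.

We now take $\ell=1$ and look for $S\in\U$ with $S(T_Q)=T_{-Q}$. Writing $S(J)=J+\eta$, this condition reads
\begin{equation}\label{ric}
\eta=-\frac1J\Big[2Q\,\partial J+Q\,\partial\eta+\tfrac12\eta_{(-1)}\eta+\tfrac12\big(\eta_{(-1)}J-\eta J\big)\Big].
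\end{equation}
The component of degree $d$ of the right side involves only components of $\eta$ of degree above $d$. Hence there is a unique solution in $\hat K$. With $u=1/J$, it begins
\begin{equation}\label{eta}
\eta=-2Q\frac{\partial J}J-2Q^2\partial^2u+\Big(2Q^3+\frac Q6\Big)u\,\partial^3u+4Q^3\partial u\,\partial^2u+\cdots .
\end{equation}

We must show that $J\mapsto J+\eta$ extends to an element of $\U$. Let $\iota:A\to H((\epsilon))$ be the Taylor expansion $f\mapsto f(\epsilon^{-1}+J)$. The terms of degree $k$ in $\iota f_d$ carry the power $\epsilon^{k-d}$, so $\iota$ is well defined and injective. It commutes with all operations in \eqref{wick}, so it is a homomorphism. The field $\theta=J+\epsilon T_Q$, familiar from the Gardner transformation, satisfies
\begin{equation}
\theta(z)\theta(y)\sim\frac{\epsilon^2c_{\rm Vir}/2}{(z-y)^4}+\frac{1+2\epsilon\,\theta(y)}{(z-y)^2}+\frac{\epsilon\,\partial\theta(y)}{z-y}.
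\end{equation}
Its modes therefore span a Lie algebra over $\mathbb C[\epsilon]$ that depends only on $Q^2$. The vacuum module of this Lie algebra is a vertex algebra, freely generated by $\theta$, and it maps to $H[\epsilon]$. This map is bijective modulo $\epsilon$, hence bijective after completion in $\epsilon$. Comparing $Q$ with $-Q$, we get an automorphism $S_\epsilon$ of $H[[\epsilon]]$ with
\begin{equation}
S_\epsilon(J+\epsilon T_Q)=J+\epsilon T_{-Q}.
\end{equation}
This equation determines $S_\epsilon(J)$ order by order in $\epsilon$. Applying $\iota$ to \eqref{ric} shows that $J+\iota\eta$ solves it. Thus $S_\epsilon\iota(J)=\iota(J+\eta)$, and by \eqref{gen} there is a homomorphism $S:H\to A$ with $\iota S=S_\epsilon\iota$.

It remains to extend $S$ to $A$. Any linear map on polynomials has the form $\sum_IK_I\partial_I$, where $K_I$ is, up to a factorial, its iterated commutator with the variables in $I$, applied to $1$. By \eqref{gen},
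\begin{equation}
[S,J^{(k)}]=k!\,\eta_{(-k-1)}S\in\D S .
\end{equation}
Since $[\D,J^{(k)}]\subset\D$, all iterated commutators lie in $\D S$. Hence $K_I\in\hat K$ and $S\in\D$. The continuous operators $S_\epsilon$ and $\sum_I\iota(K_I)\partial_I$ agree on $\iota(H)$, whose span over $\mathbb C((\epsilon))$ is dense. So they are equal, and $\iota S=S_\epsilon\iota$ on all of $A$. This proves $S\in\U$.

Both $\sigma S\sigma$ and $S^{-1}$ carry $T_{-Q}$ to $T_Q$, so they coincide by the uniqueness of $\eta$. Consequently $\widetilde T=S^{1/2}T_Q$ satisfies
\begin{equation}
\sigma\widetilde T=S^{-1/2}T_{-Q}=\widetilde T .
\end{equation}
It is an even stress tensor with central charge $1-12Q^2$.

To compute it, put $D=\log S$. As $\sigma D\sigma=-D$, we have $D=D_1+D_3+\cdots$, where $D_k$ lowers the degree by $k$. The operator $D_1$ is a derivation commuting with $\partial$, and \eqref{eta} gives
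\begin{equation}
D_1J=-2Q\frac{\partial J}J,\qquad D_1^3J=4Q^3\partial^3(u^2),\qquad D_3J=\frac Q6(1+4Q^2)\,u\,\partial^3u .
\end{equation}
The relations $e^{\mp D/2}\widetilde T=T_{\pm Q}$ now yield
\begin{align}
\widetilde T&=\tfrac12J^2+Q\,\partial\,\tanh(D/4)J\nonumber\\
&=\frac{J^2}2-\frac{Q^2}2\,\partial\Big(\frac{\partial J}J\Big)
+\frac{Q^2}{24}\,\partial\Big[(1+3Q^2)\,u\,\partial^3u-3Q^2\partial u\,\partial^2u\Big]+\cdots,\label{Tt}
\end{align}
where the omitted terms have degree at most $-4$.

Next we let such series act on a Fock space, again for general $\ell$. Let $F$ be the Fock space of the twisted currents
\begin{equation}
J(z)=\sum_{n\in\frac1m\mathbb Z}J_nz^{-n-1},\qquad J(e^{2\pi i}z)=wJ(z),\qquad J_0=0 ,
\end{equation}
graded by level. It is a twisted module of $H$ \cite{FLM}. Put $H_z=H[z^{\pm1/m}]$, let $\partial$ act on $z$ as well, and define products by \eqref{wick}. We assign to $z^pf$ the field $z^pf(z)$. The \emph{single-valued} elements of $H_z$, those invariant under $(z,J)\to(e^{2\pi i}z,wJ)$, form a vertex algebra for which $F$ is an untwisted module.

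Define the \emph{order} by $\ord(z^pf)=p-\wt f$. Let $V$ be the completion of $H_z$ consisting of sums whose orders tend to $+\infty$, and let $\ord$ denote the lowest order present. Write $f[p]$ for the coefficient of $z^p$ in the field of $f$. Then
\begin{equation}\label{est}
\begin{gathered}
\ord(f_{(n)}g)\ge\ord f+\ord g+n+1,\\
f[p]\ \text{raises the level by at most}\ p-\ord f .
\end{gathered}
\end{equation}
Levels are non-negative. Hence, on a given vector, only finitely many homogeneous components contribute to $f[p]$ or to any instance of the Borcherds identity. It follows that every homomorphism from $\W$ to the single-valued part of $V$ makes $F$ a $\W$-module.

The background enters through the shift $\tau_cf=f(c(z)+J)$. On $H$ this is conjugation by an exponential of the oscillators. After the shift, the vacuum of $F$ therefore represents the coherent state
\begin{equation}\label{ivo}
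|I_c\rangle=\exp\Big(\sum_{0<n\le q}\frac{(c_n,J_{-n})}n\Big)|c_0;w\rangle ,
\end{equation}
where $|c_0;w\rangle$ is the twist field of momentum $c_0$. For $w=1$ this is the operator of \cite{PR} acting on the vacuum.

If all roots are irregular, $1/(\alpha,c+J)$ expands as a geometric series in $V$. The quantity $\ord(\tau_cf)+\wt f$ is at least
\begin{equation}\label{bounds}
-q\ \ \text{for}\ J_a^{(k)},\qquad 0\ \ \text{for}\ \frac{\partial^k(\alpha,J)}{(\alpha,J)},\qquad q_\alpha\ge\frac1m\ \ \text{for}\ \frac1{(\alpha,J)} .
\end{equation}
Each term of $f_d\in H_{\le r}K$ has at most $r$ factors of the first kind and at least $-d$ of the last. So $\tau_c$ converges on $A$. It commutes with all operations in \eqref{wick}, and is thus a homomorphism $A\to V$. It maps $w$-invariant elements to single-valued ones.

For $\ell=1$, $w=-1$ and $q\in\mathbb Z+\frac12$, we have obtained a Virasoro action on the twisted boson for every $Q$. By \eqref{Tt} and \eqref{bounds},
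\begin{equation}
\tau_c\widetilde T=\tfrac12(c+J)^2-\frac{(q+1)Q^2}{2z^2}+(\text{order}>-2).
\end{equation}
By \eqref{est}, the remainder does not contribute to $L_k|I_c\rangle$ for $k\ge0$. Writing $J_{-n}=n\,\partial/\partial c_n$ on \eqref{ivo}, we find for $k\geq0$
\begin{equation}
L_k|I_c\rangle=\Big[\frac12\sum_nc_nc_{k-n}+\sum_nn\,c_{n+k}\frac{\partial}{\partial c_n}
+\delta_{k,0}\Big(\frac1{16}+\frac{(q+1)(c_{\rm Vir}-1)}{24}\Big)\Big]|I_c\rangle .
\end{equation}
For $k>q$ these are the constraints \eqref{con}. For $k<q$ they are, up to normalization of the state, the flow equations of \cite{IILZ,Z}. This explains why the twisted boson formulas, derived in \cite{Z} at $Q=0$, hold at every central charge.

\section{Toda generalization and Weyl invariant currents}

We regard $\W$ as a subalgebra of $H$ by the Miura map, with $b^{-2}$ the shifted level. For $sl_N$ its generators are the coefficients of \cite{FL}
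\begin{equation}
(\alpha_0\partial+J_1)\cdots(\alpha_0\partial+J_N),\qquad \alpha_0=b-b^{-1},\quad \textstyle\sum_aJ_a=0 .
\end{equation}
Call $\Sigma\subset\Delta$ \emph{standard} if it consists of all roots in the span of some simple roots. Let $\W_\Sigma\subset H$ be the tensor product of the $W$-algebras of the simple components of $\Sigma$ and of the free currents orthogonal to $\Sigma$. Thus $\W_\Delta=\W$ and $\W_\emptyset=H$. We use three known facts, valid for all $b\ne0$.

\begin{itemize}
\item[(W1)] $\W_\Sigma$ is spanned by normally ordered products of $\ell$ currents and their derivatives. The top degree terms of these currents are basic invariant polynomials in $J$ for the Weyl group of $\Sigma$ \cite{FF,A17}. For $\W$ we write $W_i=P_i(J)+\cdots$, with $\deg P_i=\wt W_i=d_i$.
\item[(W2)] If $\Sigma'\subset\Sigma$ then $\W_\Sigma\subset\W_{\Sigma'}$ \cite[Theorem A]{Gen}. For a simple root $\alpha$ with unit vector $e$, the algebra $\W_{\{\pm\alpha\}}$ is generated by the currents orthogonal to $\alpha$ and by $T_Q$ for the boson $(e,J)$, where $Qe=Q_\alpha$.
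\item[(W3)] The ordinary Fock module of momentum $c_0$ is reducible if and only if $(\alpha,c_0-\bQ)=\frac12(\alpha,\alpha)jb-k/b$ for some root $\alpha$ and positive integers $j,k$.
\end{itemize}

For Verma modules, (W3) is the Kac determinant criterion \cite{BS}, which follows at all non-critical levels from \cite{KK,A07}. A Fock module has the same character as the Verma module that maps to it, so either is irreducible exactly when the other is.

The Weyl group acts on $A$ by $(\sigma f)(J)=f(\sigma^{-1}J)$ and normalizes $\U$. For a simple root $\alpha$, apply the construction of $S$ to the boson $(e,J)$, leaving the orthogonal currents fixed. The proof is unchanged if $\iota$ expands about $\gamma/\epsilon$, with $\gamma$ regular and $(e,\gamma)=1$. We obtain $S_\alpha\in\U$. By (W2),
\begin{equation}
R_\alpha=s_\alpha S_\alpha
\end{equation}
fixes every element of $\W$, where $s_\alpha$ is the simple reflection.

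We claim that \emph{an element $U\in\U$ fixing $\W$ is the identity}. Otherwise let $\zeta\ne0$ be the top degree component of $U(J)-J$. By \eqref{gen} and induction on monomials, the leading correction to a polynomial $f$ is $\sum_{a,k}\partial^k\zeta_a\,\partial f/\partial J_a^{(k)}$. Taking $f=W_i$ gives $(\nabla P_i(J),\zeta)=0$ for all $i$. The Jacobian of the $P_i$ is a nonzero multiple of $\prod_{\alpha>0}(\alpha,J)$, so $\zeta=0$, a contradiction.

The group generated by the $R_\alpha$ inside $\U\rtimes G$ thus meets $\U$ trivially. We get an action of the Weyl group that fixes $\W$:
\begin{equation}
R_\sigma=U_\sigma\sigma,\qquad U_\sigma\in\U,\qquad R_{\sigma\sigma'}=R_\sigma R_{\sigma'} .
\end{equation}

We now linearize this action by averaging. Suppose that all $U_\sigma-1$ lower the degree by at least $k$, and let $X_\sigma$ be the component lowering it by exactly $k$. The group law gives $X_{\sigma\sigma'}=X_\sigma+\sigma X_{\sigma'}\sigma^{-1}$. Averaging over $\sigma'$, we find
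\begin{equation}
X_\sigma=\bar X-\sigma\bar X\sigma^{-1},\qquad \bar X=\frac1{|G|}\sum_{\sigma'}X_{\sigma'} .
\end{equation}
Put $\Phi_k=(\prod_\sigma U_\sigma)^{-1/|G|}\in\U$, with any ordering of the product. Then $\Phi_k=1-\bar X+\cdots$, so $\Phi_kR_\sigma\Phi_k^{-1}\sigma^{-1}-1$ lowers the degree by at least $k+1$. Replace $R_\sigma$ by its conjugate and repeat. The product $\Phi=\cdots\Phi_2\Phi_1$ converges in $\U$, and
\begin{equation}
\Phi R_\sigma\Phi^{-1}=\sigma,\qquad\text{hence}\qquad \sigma\,\Phi(f)=\Phi(f)\quad(f\in\W,\ \sigma\in G).
\end{equation}
This proves (A). For $sl_2$ the procedure stops after one step and gives $\Phi=S^{1/2}$.

We also need the first term of $\Phi$. Let $D_\alpha$ be the derivation commuting with $\partial$ such that $D_\alpha J=-Q_\alpha\,\partial(\alpha,J)/(\alpha,J)$, and put $D_+=\sum_{\alpha>0}D_\alpha$. We have $\sigma D_\alpha\sigma^{-1}=D_{\sigma\alpha}$ and $D_{-\alpha}=-D_\alpha$. By \eqref{eta}, $S_\alpha=1+2D_\alpha+\cdots$. So for $k=1$ the identity $X_\sigma=\sigma D_+\sigma^{-1}-D_+$ holds for simple reflections, and then for all $\sigma$ by the group law. The Weyl average of $D_+$ vanishes, so $\bar X=-D_+$ and
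\begin{equation}
\Phi(J)=J-\sum_{\alpha>0}Q_\alpha\frac{\partial(\alpha,J)}{(\alpha,J)}+(\text{degree}\le-1).
\end{equation}

Suppose now that all roots are irregular. The homomorphism $\psi=\tau_c\Phi:H\to V$ is single-valued on $\W$, and so defines the module $F_c$. By \eqref{bounds},
\begin{equation}\label{real}
\psi(J)=c^\sharp(z)+J+(\text{order}>-1),
\end{equation}
where $c^\sharp=c+z^{-1}\sum_{\alpha>0}(q_\alpha+1)Q_\alpha$.

More generally, we call a homomorphism $\psi:H\to V$ a \emph{realization} with background $c$ if it is single-valued on $\W$ and has the form \eqref{real}, with $c^\sharp-c$ a constant vector times $1/z$. The operators of \cite{PR} give the realization $\psi=\tau_c$, with $w=1$ and $c^\sharp=c$. The following computation applies to any realization.

Insert \eqref{real} into $W_i$, using \eqref{gen}. Consider a monomial of degree $d\le d_i$ in which $k$ factors are replaced by $\psi(J)-c^\sharp$ and the others by $c^\sharp$. Its order is at least $-d_i-(d-k)q$. Therefore
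\begin{equation}\label{lin}
\psi(W_i)=W_i[c^\sharp]+z^{-(d_i-1)(q+1)}(v_i,J)+\big(\text{order}>-d_i-(d_i-1)q\big).
\end{equation}
Here $v_i=\nabla P_i(c_q)$, and $W_i[c^\sharp]=\sum_n\Lambda_{i,n}z^{-n-d_i}$ is the differential polynomial $W_i$ evaluated on the function $c^\sharp(z)$. In modes, with $k=(d_i-1)q-n$, this says
\begin{equation}\label{modes}
W_{i,n}=\Lambda_{i,n}+(v_i,J_{-k})+(\text{terms raising the level by less than }k).
\end{equation}
For $k\le0$, only the first term survives on the vacuum. Also $\Lambda_{i,n}=0$ for $n>d_iq$. So $|I_c\rangle$ solves \eqref{con}, with eigenvalues read off from $W_i[c^\sharp]$.

Assume next that $c_q$ is regular, so that the $v_i$ form a basis. By \eqref{bg}, $wc_q=e^{-2\pi iq}c_q$, and hence $wv_i=e^{-2\pi i(d_i-1)q}v_i$. The creation operators of the current $(v_i,J)$ are thus the $(v_i,J_{-k})$ with $k>0$ and $k\in(d_i-1)q+\mathbb Z$. They correspond one to one to the modes $W_{i,n}$ with $n<(d_i-1)q$. By \eqref{modes} and induction on the level, \emph{the ordered monomials in these modes, applied to $|I_c\rangle$, form a basis of $F$}.

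The same monomials span the module generated by any solution of \eqref{con}. To see this, assign to a product of modes its total spin $\sum d_i$. The commutator $[W_{i,n},W_{j,n'}]$ consists of modes of fields of weight less than $d_i+d_j$. By (W1), it acts on each vector as a finite sum of products of smaller total spin. By induction, any product can therefore be ordered so that the modes with $n\ge(d_i-1)q$ stand on the right, where they become numbers.

Let $v\ne0$ solve \eqref{con} with the same eigenvalues in some module $M$. The submodule of $F\oplus M$ generated by $(|I_c\rangle,v)$ is spanned by ordered monomials, so it projects bijectively onto $F$. It is thus the graph of a module map $F\to M$ sending $|I_c\rangle$ to $v$. This map is injective by (C), whose proof does not use the present paragraph. Hence $v$ generates a copy of $F_c$.

Finally, let a rational $q>0$ with denominator $m$ and eigenvalues $\Lambda_{i,n}$ be given. We call their leading terms \emph{non-degenerate} if
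\begin{equation}
\Lambda_{i,d_iq}=P_i(\gamma)\qquad\text{for a regular vector }\gamma,
\end{equation}
where the left side is read as zero if $d_iq\notin\mathbb Z$. Then $e^{-2\pi iq}\gamma$ has the same invariants as $\gamma$, so it equals $w\gamma$ for a unique $w\in G$, and $w^m=1$. For any background with $c_q=\gamma$,
\begin{equation}
W_i[c^\sharp]=P_i(c)+\kappa_i\,z^{-(d_i-1)q-d_i}+\text{higher powers},
\end{equation}
where $\kappa_i$ depends only on $\gamma$ and $q$. The single-valuedness of \eqref{lin} for $c=\gamma z^{-q-1}$ shows that $\kappa_i=0$ unless $(d_i-1)q$ is an integer. By the inverse function theorem, the equations
\begin{equation}
P_i(\hat c(z))=\sum_{n\ge(d_i-1)q}\Lambda_{i,n}z^{-n-d_i}-\kappa_i\,z^{-(d_i-1)q-d_i}
\end{equation}
have a unique solution $\hat c=z^{-q-1}(\gamma+O(z^{1/m}))$ in power series in $z^{1/m}$. The right sides are single-valued, so uniqueness gives $\hat c(e^{2\pi i}z)=w\hat c(z)$. Dropping the powers above $z^{-1}$ does not affect the eigenvalues, and leaves the required background. This completes (B).

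For example, take $sl_N$ and $q=1/N$. The only nonzero eigenvalue belongs to the mode $n=1$ of the spin $N$ current, and $w$ is a cyclic permutation. The module generated by the Gaiotto state of pure $SU(N)$ theory is therefore a Fock space of cyclically twisted bosons, for every $b$.

\section{Irreducibility of the irregular modules}

The idea is to recover the free currents from the $W$-currents, one coefficient $c_s$ at a time. For $s\in\frac1m\mathbb Z$, $s\ge0$, put
\begin{equation}
\Sigma_s=\{\alpha\in\Delta:\ (\alpha,c_n)=0\ \text{for all}\ n>s\}.
\end{equation}
Thus $\Sigma_0$ is the set of tame roots, and $\Sigma_s=\Delta$ for $s\ge q$.

Take two realizations $\psi,\psi'$ on Fock spaces $F,F'$, with a common $m$. Extend them to $H_z$ linearly in the powers of $z$. Let $B$ be the closure in $V\times V$ of the image of $\W[z^{\pm1/m}]$ under $(\psi,\psi')$. It is closed under all products and under multiplication by powers of $z$.

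Let $(f,f')\in B$. By \eqref{est}, for any given vectors of $F$ and $F'$ there is one finite linear combination of modes of $\W$ that acts on them as $f[p]$ and $f'[p]$. Hence every $\W$-submodule of $F$ is stable under $f[p]$, and every module map $F\to F'$ intertwines $f[p]$ with $f'[p]$. The main step is the following statement.

\medskip\noindent
$(\ast)$ \emph{Suppose that the two backgrounds have the same coefficients for $n>s$, and that $\Sigma_t$ is standard for all $t\ge s$. Then $B$ contains the image of $\W_{\Sigma_s}$.}
\medskip

This is trivial for large $s$, and we descend from $s>0$ to $s-1/m$. The backgrounds now agree for $n\ge s$. Write $\Sigma=\Sigma_s$ and $\Sigma'=\Sigma_{s-1/m}$. The terms of $c$ with $n>s$ are orthogonal to $\Sigma$. Shifting $J$ by them affects only the free currents in $\W_\Sigma$ and $\W_{\Sigma'}$, and so preserves $\W_\Sigma[z^{\pm1/m}]$ and $\W_{\Sigma'}[z^{\pm1/m}]$. Let $\bar\psi$ be the pair $(\psi,\psi')$ composed with the shift that removes these terms. In both components,
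\begin{equation}\label{bar}
\bar\psi(J)=c_sz^{-s-1}+\text{higher order}.
\end{equation}

Give a monomial $f\in H_z$ the \emph{grade} $\ord f-s\deg f$. By \eqref{gen}, \eqref{est} and \eqref{bar}, the order of $\bar\psi(f)$ is at least the grade of $f$. The operator $z\partial$ preserves the grade. In a normal product $f_{(-1)}g$ the grades add, except that each contraction raises the grade by $2s$.

Let $Z_i$ and $Z'_j$ be the generators of $\W_\Sigma$ and $\W_{\Sigma'}$, each multiplied by $z^{(s+1)\wt}$. They have non-negative grade. Their parts of grade zero are the basic invariants $p_i(\xi)$ and $p'_j(\xi)$ of the two Weyl groups, evaluated at $\xi=z^{s+1}J$. By \eqref{bar}, the elements
\begin{equation}
y_j=\bar\psi(Z'_j)-p'_j(c_s)
\end{equation}
have order at least $1/m$. We must show that they belong to $B$.

Let $\mathcal A$ consist of the elements of $\W_{\Sigma'}[z^{\pm1/m}]$ all of whose terms have non-negative grade. The $\partial^kp'_j(J)$ are algebraically independent, because the Jacobian of the $p'_j$ is nonzero. By (W1), the grade zero part of any element of $\mathcal A$ is therefore a polynomial in the $(z\partial)^kp'_j(\xi)$. Subtracting the corresponding normal products of the $(z\partial)^kZ'_j$ leaves an element of $z^{1/m}\mathcal A$. By iteration, every element of $\bar\psi(\mathcal A)$ is a convergent sum of normal products of the $(z\partial)^ky_j$, multiplied by non-negative powers of $z$.

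By (W2), $Z_i\in\mathcal A$. Express $p_i$ as a polynomial in the $p'_j$ and expand about $c_s$. This gives
\begin{equation}\label{hensel}
\bar\psi(Z_i)-p_i(c_s)=\sum_jM_{ij}\,y_j+N_i+z^{1/m}\bar\psi(f_i),
\end{equation}
where $f_i\in\mathcal A$ and $N_i$ is a sum of normal products of at least two $y$'s. The matrix $M_{ij}=\partial p_i/\partial p'_j$ is invertible. Indeed, its determinant is the ratio of the two Jacobians, a nonzero multiple of
\begin{equation}
\prod_{\alpha\in\Sigma\setminus\Sigma',\ \alpha>0}(\alpha,c_s)\ne0 .
\end{equation}

Let $\lambda$ be the supremum of the orders to which all the $y_j$ can be approximated by elements of $B$. Since $0\in B$, we have $\lambda\ge1/m$. Suppose that $\lambda$ is finite, and choose $g_j\in B$ with $\ord(y_j-g_j)\ge\lambda$. Then $\ord g_j\ge1/m$. Replacing the $y_j$ by the $g_j$ changes a normal product of $k\ge1$ factors only at order $\lambda+(k-1)/m$ or higher. So the last two terms of \eqref{hensel} lie in $B$ up to order $\lambda+1/m$. The left side lies in $B$ by induction. Inverting $M$, we approximate all the $y_j$ to order $\lambda+1/m$, a contradiction. Hence $y_j\in B$, which proves $(\ast)$.

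To apply $(\ast)$ we must make the $\Sigma_t$ standard. Order the complex numbers lexicographically, by real and then imaginary part. Call $c$ \emph{dominant} if, for every irregular positive root $\alpha$, the leading coefficient $(\alpha,c_{q_\alpha})$ is positive. Then the sequence $(\alpha,c_q),\dots,(\alpha,c_{1/m})$ is lexicographically non-negative for every positive root. A sum of such sequences has a vanishing initial segment only if each summand does. So all the $\Sigma_t$ are standard.

We can now prove (C). As $\Phi(\W)$ is Weyl invariant, relabelling the oscillators gives $F_c\simeq F_{\sigma c}$. The roots with positive leading coefficient form a positive system, so we may assume that $c$ is dominant. Apply $(\ast)$ with $\psi'=\psi$ and $s=0$. Since $\Sigma_0$ is empty, $B$ contains $\psi(J)-c^\sharp$, which equals $J$ up to higher order. By \eqref{gen}, $B$ then contains every homogeneous element of $H_z$ up to higher order. Being closed, it is the whole diagonal copy of $V$. Every $\W$-submodule is thus stable under all oscillators, and $F_c$ is irreducible.

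Suppose that $F_c\simeq F_{c'}$ with $c\ne c'$ both dominant. Let $s$ be the largest index with $c_s\ne c'_s$. We claim that $B$ contains a pair
\begin{equation}\label{pair}
(f,f')=(x+\text{positive order},\ x'+\text{positive order})
\end{equation}
with numbers $x\ne x'$.

If $s>0$, the vectors $c_s$ and $c'_s$ pair non-negatively with all positive roots of $\Sigma_s$. This condition defines a fundamental domain for the Weyl group of $\Sigma_s$, as one sees by treating first the real and then the imaginary part. So some invariant $p_i$ separates the two vectors, and by $(\ast)$ we may take $\bar\psi(Z_i)$.

If $s=0$, then $B$ contains the image of $zJ$, and $c^\sharp-c'^\sharp=(c_0-c'_0)/z$. Remove the common negative powers of $z$ and take a suitable component. We get \eqref{pair} with an additional term $zJ_a$, which does not contribute to $f[0]$ or $f'[0]$ because $J_0=0$.

In both cases $f[0]-x$ and $f'[0]-x'$ lower the level, so they are locally nilpotent. An isomorphism cannot then intertwine $f[0]$ with $f'[0]$. This contradiction proves (C).

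We turn to (D), where $w=1$, $\psi=\tau_c$, and tame roots are allowed. Let $\alpha$ be an irregular simple root, and put
\begin{equation}\label{move}
c'=s_\alpha c+2(q_\alpha+1)Q_\alpha/z .
\end{equation}
The components of $c$ and $c'$ orthogonal to $\alpha$ agree. For the components $\chi,\chi'$ along $\alpha$ we have
\begin{equation}
T_Q[\chi']-T_Q[\chi]=-2Q\big(\partial\chi+(q_\alpha+1)\chi/z\big)+O(z^{-2})=O(z^{-q_\alpha-1}).
\end{equation}
So the two coherent states have the same eigenvalues of $L_n$ for $n\ge q_\alpha$. By section 3, applied to one boson, there is a map between the two Virasoro Fock modules that takes a basis to a basis. By (W2), the $\W$-modules with backgrounds $c$ and $c'$ are isomorphic.

The reflection $s_\alpha$ permutes the positive roots other than $\alpha$. It follows that \eqref{move} sends $\mu$ to $s_\alpha\mu$ and $\Sigma_0$ to $s_\alpha\Sigma_0$, and so preserves the condition \eqref{crit}. If $c$ is not dominant, some simple root has a negative leading coefficient. The move \eqref{move} for this root reduces the number of positive roots with negative leading coefficient. We may therefore assume that $c$ is dominant.

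By $(\ast)$ and (W2), the $\W$-submodules of $F$ are then exactly its $\W_{\Sigma_0}$-submodules. The currents orthogonal to $\Sigma_0$ act irreducibly on their own tensor factor. The remaining factor is an ordinary Fock module for the $W$-algebra of $\Sigma_0$, whose momentum is the projection of $c_0$. So the lattice of submodules of $F$ is that of this ordinary Fock module.

The simple reflections of $\Sigma_0$ permute the irregular positive roots and preserve the $q_\beta$. The contribution of these roots to $\mu$ is therefore orthogonal to $\Sigma_0$. For a tame root $\alpha$ this gives
\begin{equation}
(\alpha,\mu)=\Big(\alpha,\ c_0-\sum_{\beta\in\Sigma_0,\ \beta>0}Q_\beta\Big).
\end{equation}
Applying (W3) to each simple component of $\Sigma_0$ yields \eqref{crit} and proves (D).

\section{Conclusion}

We have shown that twisted free fields represent irregular states of fractional rank at every central charge, for every simple Lie algebra. The state keeps the exponential form \eqref{ivo}. The dependence on the background charge is carried by corrections to the currents, such as \eqref{Tt}, and only finitely many of these contribute when a given mode acts on a given vector. For non-degenerate eigenvalues, the free field module is the only one that an irregular state can generate. For $W_N$ at integer rank, \eqref{crit} says that the module is reducible exactly when two of the $N$ components of $c(z)$ have the same irregular part and the corresponding components of $\mu$ differ by $jb-k/b$.

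The construction also applies to twisted backgrounds with tame roots, provided that $w$ preserves the set of positive tame roots. A reduced word for $\sigma$ shows that $U_\sigma$ has denominators only for those $\beta>0$ with $\sigma^{-1}\beta<0$. When $\sigma$ is a power of $w$, all such roots are irregular. Averaging over the cyclic group generated by $w$, instead of $G$, then gives a map $\Phi$ with only irregular denominators. So $\tau_c\Phi$ is a realization, and its coherent state solves \eqref{con}.

We have not determined when these last modules are reducible. Nor have we described the universal module of \eqref{con} for degenerate leading eigenvalues, as was done for $W_3$ in \cite{AY}. A further problem is to transform the screening currents by $\Phi$. This may lead to matrix model formulas for irregular conformal blocks of fractional rank in a general $\Omega$-background.

\begin{thebibliography}{99}
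\small
\bibitem{AGT} L.~F.~Alday, D.~Gaiotto and Y.~Tachikawa, arXiv:0906.3219.
\bibitem{G} D.~Gaiotto, arXiv:0908.0307.
\bibitem{BMT} G.~Bonelli, K.~Maruyoshi and A.~Tanzini, arXiv:1112.1691.
\bibitem{GT} D.~Gaiotto and J.~Teschner, arXiv:1203.1052.
\bibitem{KMST} H.~Kanno, K.~Maruyoshi, S.~Shiba and M.~Taki, arXiv:1301.0721.
\bibitem{PR} D.~Polyakov and C.~Rim, \emph{Irregular vertex operators for irregular conformal blocks}, arXiv preprint, January 2016.
\bibitem{NS} H.~Nagoya and J.~Sun, J. Phys. A 43 (2010) 465203.
\bibitem{LGZ} R.~L\"u, X.~Guo and K.~Zhao, Doc. Math. 16 (2011) 709.
\bibitem{FJK} E.~Feli\'nska, Z.~Jask\'olski and M.~Koszto\l owicz, arXiv:1112.4453.
\bibitem{AY} D.~Adamovi\'c and N.~Yu, \emph{Whittaker modules for the principal $W$-algebra $\W^k(\mathfrak{sl}_3)$ via free field realizations}, arXiv:2611.01428.
\bibitem{Xie} D.~Xie, arXiv:1204.2270.
\bibitem{PP} H.~Poghosyan and R.~Poghossian, arXiv:2308.09623.
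\bibitem{HNNT} R.~Hamachika, T.~Nakanishi, T.~Nishinaka and S.~Tanigawa, arXiv:2401.14662.
\bibitem{IILZ} N.~Iorgov, K.~Iwaki, O.~Lisovyy and Y.~Zhuravlov, arXiv:2505.16803.
\bibitem{N} H.~Nagoya, \emph{Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra}, arXiv:2605.28002.
\bibitem{BM} B.~Bakalov and T.~Milanov, Compos. Math. 149 (2013) 840.
\bibitem{BBCCN} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, T.~Creutzig and D.~Noshchenko, arXiv:1812.08738.
\bibitem{BGM} M.~Bershtein, P.~Gavrylenko and A.~Marshakov, arXiv:1705.00957.
\bibitem{Z} Y.~Zang, \emph{A note on half-integer irregular representations of Virasoro algebra}, arXiv:2512.11628.
\bibitem{ZZ} A.~B.~Zamolodchikov and Al.~B.~Zamolodchikov, arXiv:hep-th/9506136.
\bibitem{MO} D.~Maulik and A.~Okounkov, arXiv:1211.1287.
\bibitem{Pro} T.~Proch\'azka, arXiv:1903.10372.
\bibitem{LV} A.~Litvinov and I.~Vilkoviskiy, arXiv:2007.00535.
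\bibitem{SN} \emph{Liouville blocks from spectral networks, Part II: Penner-type matrix models and CFT-abelianisation}, arXiv:2612.07241.
\bibitem{PS} J.~Polchinski and A.~Strominger, Phys. Rev. Lett. 67 (1991) 1681.
\bibitem{AKM} T.~Arakawa, T.~Kuwabara and F.~Malikov, Commun. Math. Phys. 335 (2015) 143.
\bibitem{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988. For twists of general order see B.~Bakalov and V.~Kac, \emph{Twisted modules over lattice vertex algebras}, arXiv:math/0402315.
\bibitem{FL} V.~A.~Fateev and S.~L.~Lukyanov, Int. J. Mod. Phys. A 3 (1988) 507.
\bibitem{FF} B.~Feigin and E.~Frenkel, Phys. Lett. B 246 (1990) 75.
\bibitem{A17} T.~Arakawa, \emph{Introduction to $W$-algebras and their representation theory}, arXiv:1605.00138.
\bibitem{Gen} N.~Genra, \emph{Screening operators and parabolic inductions for affine $W$-algebras}, arXiv:1806.04417.
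\bibitem{BS} P.~Bouwknegt and K.~Schoutens, Phys. Rept. 223 (1993) 183.
\bibitem{KK} V.~G.~Kac and D.~A.~Kazhdan, Adv. Math. 34 (1979) 97.
\bibitem{A07} T.~Arakawa, \emph{Representation theory of $W$-algebras}, Invent. Math. 169 (2007) 219.
\end{thebibliography}

\end{document}
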